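\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\II}{\mathord{I\!I}}
\DeclareMathOperator\Hom{Hom}

\begin{document}

\title{Bilinear recurrences for elliptic hypergeometric integrals with $t^b=q^a$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains showed that the Type II elliptic hypergeometric integral with $E_7$
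symmetry satisfies bilinear recurrences independent of the dimension,
provided that $t$ is one of $q^{1/2}$, $q$, $q^2$. We find all $t$ with this
property. Such recurrences exist whenever $t^b=q^a$ for positive integers
$a$, $b$. For every other $t$, any finite set of $q$-shifts of the integral
is algebraically independent over theta functions once the dimension is
large. We also show that the recurrences are permuted by the Weyl group of
$E_8$, and in particular prove the four-term recurrence for $t=q^{1/2}$ that
Rains left open.
\end{abstract}

\section{Introduction}

For $0<|p|,|q|,|t|<1$ and a weight $\nu(x)=\nu(1/x)$, put
\[
\la\nu\ra_n:=\frac{((p;p)(q;q)\Gamma(t))^n}{2^nn!}
\int_{|x_i|=1}
\prod_{1\le i<j\le n}\frac{\Gamma(tx_i^{\pm1}x_j^{\pm1})}{\Gamma(x_i^{\pm1}x_j^{\pm1})}
\prod_{1\le i\le n}\frac{\nu(x_i)}{\Gamma(x_i^{\pm2})}\frac{dx_i}{2\pi\sqrt{-1}x_i},
\]
where $\Gamma$ is the elliptic Gamma function, and put $\la\nu\ra_n=0$ for
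$n<0$. The subject of this note is the Type II integral
\[
\II^{(n)}(\bt):=\la\nu_\bt\ra_n,\qquad
\nu_\bt(x):=\prod_{0\le r\le7}\Gamma(t_rx^{\pm1}),
\]
continued meromorphically from $|t_r|<1$, under the balancing condition
$t^{2n-2}t_0\cdots t_7=p^2q^2$.

Following \cite{recur}, we write $t_r=t^{1/2}\phi(e_r)$ with
$\phi\in\Hom(\Lambda_{E_8},\C^*)$, and set
\[
\omega:=(\tfrac12,\dots,\tfrac12),\qquad T:=\frac{pq}{t\phi(\omega)}.
\]
The balancing condition becomes $T=t^n$, and when it holds we define
\[
\tilde\II(\phi):=\prod_{0\le r<r'\le7}\Gamma^+(t_rt_{r'})\;\II^{(n)}(\bt).
\]
For $v\in\Lambda_{E_8}\otimes\Q$, the shift $\tau_v$ replaces $\bt$ by
$\bt q^v=(t_0q^{v_0},\dots,t_7q^{v_7})$. The lattice shifts that preserve $n$
form $\Lambda_{E_7}=\Lambda_{E_8}\cap\omega^\perp$. We will use the
following symmetry.

\begin{thm}[\cite{xforms}; see {\cite[Theorem 1.1]{recur}}]\label{thm:sym}
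If $g\in W(E_8)$ and $\la\omega,g\omega\ra\in\{1,2\}$, then
$\tilde\II(\phi)=\tilde\II(g^*\phi)$ whenever both sides are defined.
\end{thm}

(The factor $\Gamma(t)^n$ in our normalization is needed when $g$ changes the
dimension. It cancels from the recurrences of \cite{recur}.)

For any $t$, the integral satisfies a linear $q$-difference system of rank
$n+1$ \cite{IN}. The main result of \cite{recur} is that for
$t\in\{q^{1/2},q,q^2\}$ it also satisfies bilinear recurrences, with three or
four terms, that are the same for all $n$. For $t=q$ these are the Hirota
equations of the elliptic Painlev\'e equation; see also \cite{isomon,Noumi}.
The three values arise because the integral is then a determinant or a
pfaffian. Our purpose is to decide for which $t$ recurrences of this kind
exist.

We fix $q$ and $t$, and treat $p,t_0,\dots,t_7$ as variables. A
\emph{monomial} is a nonzero constant times a product of rational powers of
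these variables; thus $T$ is a monomial. Let $\K$ be the field generated by
the monomials and by the values at monomials of $\theta_p$ and its
derivatives. With $t_r/p^{1/4}$ held fixed, an element of $\K$ has a Puiseux
expansion in $p$ with rational coefficients. A nonzero element is therefore
defined and nonzero on the locus $T=t^n$ for all but finitely many $n$. When
$n$ is fixed, $\K$ denotes the corresponding field on that locus.

\begin{thm}\label{thm:main}
The following conditions on $q$ and $t$ are equivalent.
\begin{enumerate}
\item[(i)] $t^b=q^a$ for some positive integers $a$, $b$.
\item[(ii)] There are distinct unordered pairs
$\{v_1,w_1\},\dots,\{v_m,w_m\}$ in $\Lambda_{E_7}$, $m\ge1$, and nonzero
$c_1,\dots,c_m\in\K$ such that for every $n$,
\[
\sum_{1\le i\le m}c_i\,\II^{(n)}(\bt q^{v_i})\,\II^{(n)}(\bt q^{w_i})=0 .
\]
\item[(iii)] There is a finite set $\cS\subset\Lambda_{E_7}$ such that for
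infinitely many $n$, the functions $\II^{(n)}(\bt q^v)$, $v\in\cS$, are
algebraically dependent over $\K$.
\end{enumerate}
\end{thm}

Condition (i) covers every positive rational power of $q$, as well as cases
such as $t=-q$. In (iii), the degree and the coefficients of the relation may
depend on $n$ in any way.

The recurrences are in fact plentiful. For $t^b=q^a$, $t\ne q$, there are on
the order of $M^8$ products
$\tilde\II(\tau_{av}\phi)\tilde\II(\tau_{-av}\phi)$ with
$v\in\Lambda_{E_8}$, $|v|\le M$, but they span a space of dimension $O(M^4)$
(Theorem \ref{thm:growth}). The recurrences among them are obtained from an
explicit identity by a finite elimination. We do not find closed forms for
the coefficients, nor the least possible number of terms. We also prove that
$W(E_8)$ acts on the recurrences (Theorem \ref{thm:E8}). This gives the
general form of \cite[Theorem 5.5]{recur}, which was expected but not proved
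there (Corollary \ref{cor:conj}).

In place of Pl\"ucker relations we use the Casoratian of two functions with
triangular monodromy. For $t=q$ these reduce to a biorthogonal function and a
Cauchy transform, as in \cite{isomon}. The closest earlier work beyond the
three classical cases that we know of concerns conformal blocks. Building on
\cite{ILT}, Bershtein, Grigorev and Shchechkin \cite{BGS} study an analogous
determinant at the central charges corresponding to $t=q^k$. They derive
bilinear relations for $k=2$ and expect them for $k>2$. Hirota identities for
ensembles with $\beta$ a square are derived by a different method in
\cite{Sinclair}. Our two functions are modelled on the doublet fields of the
logarithmic minimal models of \cite{FGST}, but no conformal field theory is
used in the proofs.

The paper is organized as follows. Section 2 introduces a filtered family of
auxiliary integrals and bounds its dimension independently of $n$. Section 3
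proves a Fay-type identity for $t^b=q^a$, and section 4 deduces the
recurrences. Section 5 treats the action of $W(E_8)$. Section 6 proves that
(iii) implies (i).

\medskip
\noindent{\bf Notation}

We write $(x;q)=\prod_{i\ge0}(1-q^ix)$,
$(x;q,t)=\prod_{i,j\ge0}(1-q^it^jx)$, and similarly with three bases. Then
\begin{gather*}
\theta_p(x)=(x;p)(p/x;p),\qquad \Gamma(x)=\frac{(pq/x;p,q)}{(x;p,q)},\\
\Gamma^+(x)=(x;p,q,t)(pqt/x;p,q,t).
\end{gather*}
Several arguments, or signs $\pm$ in an exponent of an argument, denote a
product. We abbreviate $\theta=\theta_p$. One has
\[
\Gamma(qx)=\theta(x)\Gamma(x),\quad\Gamma(px)=\theta_q(x)\Gamma(x),\quad
\Gamma(x,pq/x)=1,\quad\Gamma^+(tx)=\Gamma(x)\Gamma^+(x).
\]
For $k\in\Z$ we put $\theta(x)_k=\Gamma(q^kx)/\Gamma(x)$ and
$(x;q)_k=(x;q)/(q^kx;q)$. A theta function of degree $D$ and multiplier $C$
satisfies $f(pz)=C(-z)^{-D}f(z)$.

We need three further known results.
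\begin{enumerate}
\item[(A)] \cite[Theorem 10.7]{xforms} For any even number of unconstrained
parameters $u_r$, the function
\[
\prod_{0\le i<n}\prod_{r<r'}(t^iu_ru_{r'};p,q)\;
\Bigl\la\prod_r\Gamma(u_rx^{\pm1})\Bigr\ra_n
\]
extends holomorphically to all $u_r\in\C^*$.
\item[(B)] \cite[Lemma 6.2]{xforms} If $t^{j-1}u_0u_1u_2u_3=q$, then
\[
\sum_{y_i\mapsto y_i^{\pm1}}\ \prod_{1\le i\le j}
\frac{\prod_{r}\theta_q(u_ry_i)}{\theta_q(y_i^2)}
\prod_{1\le i<k\le j}\frac{\theta_q(ty_iy_k)}{\theta_q(y_iy_k)}
=\prod_{0\le i<j}\theta_q(t^iu_0u_1,t^iu_0u_2,t^iu_1u_2).
\]
\item[(C)] \cite{Gustafson} At $p=0$, the integral with four parameters is
\[
Z_n(u_0,\dots,u_3)=\prod_{0\le i<n}
\frac{(t^{n+i-1}u_0u_1u_2u_3;q)}{(t^{i+1};q)\prod_{r<r'}(t^iu_ru_{r'};q)}.
\]
Inserting a $BC_n$-symmetric Laurent polynomial multiplies this by a rational
function of the $u_r$, as one sees by expanding in Koornwinder polynomials
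\cite{Koornwinder}.
\end{enumerate}

\section{Descendants}

In sections 2--4 we assume that $t\ne q$ and
\[
Q:=q^a=t^b
\]
with $a,b>0$ minimal. Thus $q^it^l=1$ only for $(i,l)\in\Z(a,-b)$. The word
``bounded'' and the symbol $O$ refer to constants depending only on $q$ and
$t$. By (A), it suffices to prove identities when the ratios $t_r/p^{1/4}$
are fixed and generic and $p$ is small. Auxiliary variables lie in the
annulus $\cA=\{|p|^{7/8}\le|w|\le|p|^{1/8}\}$ unless we say otherwise.

We regard an integral as a sequence indexed by $n$, and identify two
sequences that agree for large $n$. Such sequences form a vector space over
$\K$. If $\cD$ is a subspace and $H$ depends on auxiliary variables, then
$H\in\cD$ means that $H$ is a combination of elements of $\cD$, the auxiliary
variables being allowed in the monomials that define the coefficients. This
property is preserved when an auxiliary variable is specialized to a monomial
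at which $H$ is regular: one takes constant terms in the Laurent expansions
of the coefficients.

Put $\bar w=1/qw$, and define
\[
L_w(x)=\frac{\theta(twx^{\pm1})}{\theta(wx^{\pm1})},\qquad
B(u)=\frac{\theta(u,qtu)}{\theta(qu,tu)},\qquad
\rho_\nu(w)=\frac{\nu(w)}{\nu(qw)}\,
\frac{\theta(qw^2,tw^2)}{\theta(q\bar w^2,t\bar w^2)}.
\]
The ratio $\nu(w)/\nu(qw)$ is always evaluated as a single meromorphic
function. The basic identity is that
\begin{equation}\label{eq:BL}
B(ww')L_{w'}(w)=\frac{\theta(qtww',tw'/w)}{\theta(qww',w'/w)}
\quad\text{is invariant under }w\mapsto\bar w .
\end{equation}
Given $\bw=(w_1,\dots,w_j)$ and $I\subset\{1,\dots,j\}$, let $w_i^I$ be
$\bar w_i$ for $i\in I$ and $w_i$ otherwise. Define
\begin{equation}\label{eq:H}
H(\nu;\bw)=\sum_Ic_I\Bigl\la\nu\prod_iL_{w_i^I}\Bigr\ra_n,\qquad
c_I=\prod_{i\in I}\rho_\nu(w_i)\prod_{i<k}\frac{B(w_i^Iw_k^I)}{B(w_iw_k)}.
\end{equation}
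By \eqref{eq:BL}, the coefficients obey the following \emph{exchange rule}:
if two terms have weights $\tilde\nu L_{\bar w}$ and $\tilde\nu L_w$, then
the ratio of their coefficients is $\rho_{\tilde\nu}(w)$.

The \emph{rectangle} of width $h$ and height $k$ at $u$ is the weight
\[
R_{h,k}(u)=\prod_{0\le i<h,\ 0\le l<k}L_{uq^{-1-i}t^l}
=\frac{\theta(uq^{-h}t^kx^{\pm1})_h}{\theta(uq^{-h}x^{\pm1})_h}.
\]
A \emph{decorated weight} is a product $\nu_\bt\prod_rR_{h_r,k_r}(t_r)$, and
its \emph{area} is $\sum_rh_rk_r$.

\begin{lem}\label{lem:frozen}
If $\nu$ is a decorated weight of area $j$, then $H(\nu;\bw)$ is obtained
from $H(\nu_\bt;\bw,w'_1,\dots,w'_j)$ by specializing the $w'_i$, one at a
time, to the points $t_rq^{-1-i}t^l$ of the rectangles.
\end{lem}

\begin{proof}
If $\rho_\nu(w')=0$, then the exchange rule gives
$H(\nu;\bw,w')=H(\nu L_{w'};\bw)$ for generic $\bw$. Add the factors of
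$R_{h,k}(u)$ in order of increasing $l$, and for each $l$ in order of
increasing $i$. Just before $w'=uq^{-1-i}t^l$ is added, the relevant part of
the weight is
\[
\Gamma(uq^{-h}x^{\pm1})\prod_{0\le i'<i}\theta(uq^{-1-i'}t^{l+1}x^{\pm1})
\prod_{i\le i'<h}\theta(uq^{-1-i'}t^lx^{\pm1}).
\]
For each of the three factors, subtract its order at $qw'$ from its order at
$w'$. The result is nonnegative for the first and is $1$ for the third. It is
$0$ for the second, whose zeros in $uq^\Z t^\Z$ are smaller than $qw'$ in
absolute value. So $\rho$ vanishes at $w'$.
\end{proof}

For balanced $\bt$, let $\cD_j(\bt)$ be the $\K$-span of the $j+1$ integrals
$\la\nu_\bt R_{1,i}(t_r)\ra_n$, $0\le i\le j$. We call its elements
\emph{descendants} of $\II^{(n)}(\bt)$.

\begin{prop}\label{prop:ward}
If $\nu$ is a decorated weight of area $j'$, then
$H(\nu;w_1,\dots,w_j)\in\cD_{j+j'}(\bt)$. In particular, $\cD_j(\bt)$ does
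not depend on $r$.
\end{prop}

\begin{proof}
By the lemma, we may take $\nu=\nu_\bt$. We use induction on $j$. Put
$A(w)=\prod_r\theta(t_rw)/\theta(qw^2,tw^2)$, so that
$\rho_\nu(w)=A(\bar w)/A(w)$. Then
\[
G_j(\bw):=H(\nu_\bt;\bw)\prod_iA(w_i)\prod_{i<k}B(w_iw_k)
\]
is the integral, against the density of $\II^{(n)}(\bt)$, of
\[
P_j=\sum_I\prod_iA(w_i^I)\prod_{i<k}B(w_i^Iw_k^I)\prod_{i,l}L_{w_i^I}(x_l).
\]

By the balancing condition, each term of $P_j$ is elliptic in $w=w_1$. The
sum is symmetric in the $w_i$ and invariant under $w\mapsto\bar w$, so the
simple poles at $qw^2\in p^\Z$ and at $w=w_k,\bar w_k$ cancel. Up to
$w\mapsto\bar w$, two kinds of poles independent of the $x_l$ remain. At
$tw^2=1$ or $p$, the function $L_w$ is the constant $t$ or $1$. At $tww'=1$
with $w'\in\{w_k,\bar w_k\}$, we have $L_wL_{w'}=t^2$. In both cases
\eqref{eq:BL} shows that the factors $B$ joining these variables to any other
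$w_i$ have a product invariant under $w_i\mapsto\bar w_i$. The residues are
therefore multiples of $P_{j-1}$ or $P_{j-2}$, and the multiples involve $n$
only through $t^n=T$.

The differential
\[
\Omega=d\log\frac{\theta(w/u,qwu)}{\theta(w/u',qwu')}
\]
is invariant under $w\mapsto pw$ and $w\mapsto\bar w$, and the residues of
$P_j\Omega$ on $\C^*/p^\Z$ add up to zero. The residues at $w=x_l^{\pm1}$,
and at their images under $w\mapsto\bar w$, integrate to zero. Indeed, for
each $I$ the integral over $x_l=w$ is a multiple of
\[
\int_{|w|=1}\frac{\prod_r\Gamma(qt_rw,t_r/w)}{\Gamma(q^2w^2,w^{-2})}
\prod_{m\ne l}\frac{\Gamma(qtwx_m^{\pm1},tx_m^{\pm1}/w)}{\Gamma(qwx_m^{\pm1},x_m^{\pm1}/w)}
\prod_{k>1}B(ww_k^I)L_{w_k^I}(w)\;\Omega .
\]
We may move the contour to $|w|=|q|^{-1/2}$ without meeting a pole. The map
$w\mapsto\bar w$ then reverses the contour and preserves the differential.

It follows that $G_j(u,w_2,\dots)-G_j(u',w_2,\dots)\in\cD_{j-1}(\bt)$.
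Changing one variable at a time gives $G_j(\bw)-G_j(\bw')\in\cD_{j-1}(\bt)$.
By Lemma \ref{lem:frozen}, we can specialize $\bw'$ so that $G_j(\bw')$
becomes a multiple of $\la\nu_\bt R_{1,j}(t_r)\ra_n$.
\end{proof}

\begin{rem}
The functions $P_j$ are $BC$-type versions of the $qq$-characters of
\cite{Nekrasov}, that is, of products of deformed Virasoro currents
\cite{SKAO}. The proof is the usual argument for loop equations.
\end{rem}

\section{Generalized Fay identities}

In this section the parameters $\bu$ satisfy
\begin{equation}\label{eq:bal}
t^{2n-2}Q\,u_0\cdots u_7=p^2q^2,
\end{equation}
so that $\bu Q^{e_r}$ is balanced in dimension $n$ and $\bu Q^{-e_r}$ in
dimension $n+b$. The weight $\nu$ is $\nu_\bu$ decorated by rectangles of
width less than $2a$ and of arbitrary height. Put
\[
N=n+2b-1,\qquad\kappa=q/t^{3b-2},\qquad\zeta=zt^{b-1},\qquad
S_\zeta(x)=\theta(\zeta x^{\pm1})_a .
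\]
To the signs $+$ and $-$ we attach, respectively,
\begin{equation}\label{eq:hk}
(h,k)=(a-1,2b-1)\qquad\text{and}\qquad(h,k)=(2a-1,b-1).
\end{equation}
In both cases $\kappa=t^{1-k}q^{-h}$.

Consider the grid of points $w_{il}=zq^it^l$, $0\le i<h$, $0\le l<k$. A
\emph{step} goes from $(i,l)$ to $(i+1,l)$ or to $(i,l-1)$. A subset $I$ of
the grid is \emph{admissible} if no step within the grid leads out of it.
Equivalently,
\[
I=\{(i,l):i\ge\lambda_l\}\quad\text{with}\quad
0\le\lambda_0\le\dots\le\lambda_{k-1}\le h .
\]
Let $I_0$ be the whole grid. Since $h<a$ or $k<b$, a ratio $w'/w$ of grid
points equals $1$, $q$, $1/t$ or $q/t$ only when the indices differ by
$(0,0)$, $(1,0)$, $(0,-1)$ or $(1,-1)$. For the same reason, no grid point
equals $\zeta/q$ or $\zeta q^{a-1}$. Now
\begin{equation}\label{eq:Bbar}
B(\bar ww')=\frac{\theta(w'/qw,tw'/w)}{\theta(w'/w,tw'/qw)} .
\end{equation}
Hence, for admissible $I$ and generic $z$, the coefficient $c_I$ of
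\eqref{eq:H} for the weight $\nu S_\zeta^{\pm1}$ is finite and nonzero. We
define
\begin{equation}\label{eq:X}
X^\pm(z)=\sum_{I\text{ admissible}}\frac{c_I}{c_{I_0}}
\Bigl\la\nu S_\zeta^{\pm1}\prod_{i,l}L_{w_{il}^I}\Bigr\ra_{N-k}.
\end{equation}
Here and below, $S_\zeta^{\pm1}$ is $S_\zeta$ or its reciprocal, according to
the sign.

Formula \eqref{eq:X} defines $X^\pm$ for small $|z|$, in particular on $\cA$,
and we continue it meromorphically by (A). For large $|z|\le|p|^{-1/8}$, the
same formula with unit circles as contours defines two other functions
$\hat X^\pm$.

\begin{prop}\label{prop:jump}
We have $X^+=\hat X^+$ and $X^-=\hat X^-+mX^+$, where
\[
m(z)=C_1C_2^n\,z^{-2an-2b(2a-1)}\,
\frac{\prod_{0\le l<b-1}\theta(\kappa t^{-l}/z^2)_{2a-1}}
     {\prod_{0\le l<2b-1}\theta(\kappa t^{-l}/z^2)_{a-1}}
\prod_{l=b-1}^{2b-2}\nu(zt^l)\,\theta_q(t^{1-l}/z^2),
\]
with nonzero constants $C_1=C_1(p,q,t)$ and $C_2=C_2(q,t)$.
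\end{prop}

\begin{proof}
We expand one integral in two ways. Let $J$ be the meromorphic continuation
of $\la\nu E\ra_N$ from $|z|,|z'|<1$, where
\[
E(x)=\Gamma(zx^{\pm1},z'x^{\pm1})\,\theta_q(te^{\sigma\xi}x^{\pm1}/z).
\]
Put $K_y(x)=\Gamma(ty^{\pm1}x^{\pm1})/\Gamma(y^{\pm1}x^{\pm1})$. For $|z'|<1$
and generic $z$,
\begin{equation}\label{eq:res}
J=\sum_yc_y\Bigl\la\nu E\prod_{0\le l<j}K_{y_l}\Bigr\ra_{N-j}.
\end{equation}
The sum is over all $j\ge0$ and all sequences $y_l=zt^lq^{\lambda_l}$ with
$0\le\lambda_0\le\dots\le\lambda_{j-1}$ and all $|y_l|>1$. The coefficient
$c_y$ is $((p;p)(q;q)\Gamma(t))^j$ times the iterated residue at $y$ of the
$j$-variable integrand.

This is the residue calculus of \cite{vDS}, and it needs no genericity of
$t$. Indeed, the poles of the weight in the term $y$ that move outward with
$z$ are those of
\[
\frac{\Gamma(z/x)}{\Gamma(y_0/x)}\prod_{l<j-1}\frac{\Gamma(ty_l/x)}{\Gamma(y_{l+1}/x)}
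\prod_{l<j}\frac{\Gamma(tx/y_l)}{\Gamma(x/y_l)}\cdot\Gamma(ty_{j-1}/x).
\]
Ignoring multiples by powers of $p$, the poles of the last factor are simple
and smaller than $y_{j-1}$ in absolute value, while all the others are
larger. So only the points $ty_{j-1}q^i$ and their reciprocals cross the unit
circle as $|z|$ increases. Each crossing creates the next term of
\eqref{eq:res}. No two variables contribute a residue at the same crossing,
because the density vanishes at $x_i=x_{i'}^{\pm1}$.

Now set $z'=\kappa e^\xi/z$ with $|z|$ large, and let $\xi\to0$. The only
factors of $c_y$ that can vanish or blow up are
\[
\Gamma(\kappa e^\xi t^lq^{\lambda_l})\quad\text{and}\quad
\theta_q(e^{\sigma\xi}t^{l+1}q^{\lambda_l}).
\]
The first has a simple pole if $l=b-2$ and $\lambda_l\le2a-1$, or if $l=2b-2$
and $\lambda_l\le a-1$. Otherwise it is finite and nonzero. The second
vanishes exactly when $b$ divides $l+1$, and is then proportional to
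$\sigma\xi$ to leading order. The lowest order in $\xi$ is thus $-1$ if $b>1$
and $0$ if $b=1$. It is attained exactly when $j=k$ and all $\lambda_l\le h$,
for one of the pairs \eqref{eq:hk}. The corresponding Laurent coefficient of
$J$ has the form $\hat Y^-+\sigma\hat Y^+$.

For small $|z|$ we expand in the same way, with $z'$ in place of $z$. The
theta factor that can vanish is now
$\theta_q(e^{(\sigma-1)\xi}t^{1-l}q^{-\lambda_l}/\kappa)$, and it does so for
the same $l$. The Laurent coefficient is therefore $Y^-+(\sigma-1)Y^+$. Since
$\sigma$ is arbitrary, the meromorphic continuations in $z$ satisfy
\begin{equation}\label{eq:Y}
Y^+=\hat Y^+,\qquad Y^-=\hat Y^-+Y^+ .
\end{equation}
Because $\kappa=t^{1-k}q^{-h}$, the sequences occurring in $Y^\pm$ are the
reciprocals, in reverse order, of those occurring in $\hat Y^\pm$. Their
coefficients agree as well. To see this, apply \eqref{eq:Y} with $N=k$ and
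with $\nu$ an arbitrary product of factors $\theta(ux^{\pm1})$; the argument
so far has not used \eqref{eq:bal}. No integration remains, and the
characters $\nu\mapsto\prod_l\nu(y_l)$ are linearly independent. Thus $Y^\pm$
and $\hat Y^\pm$ are given by the same formula, and it remains to compare
that formula with \eqref{eq:X}.

For $\lambda=0$ all products telescope. We find that $E\prod_lK_{y_l}$ equals
\begin{equation}\label{eq:f}
f^\pm(x):=\frac{\theta(qzx^{\pm1}/t)_{3a-2-h}}{\theta(\kappa x^{\pm1}/z)_h}
=\prod_{1\le i\le h}(q^iz/t)^2\cdot S_\zeta^{\pm1}\prod_{i,l}L_{\bar w_{il}},
\end{equation}
and that the coefficient is a nonzero constant times
\begin{equation}\label{eq:c}
c^\pm:=\prod_{0\le l<k}\frac{\nu(zt^l)\,\theta_q(t^{1-l}/z^2)}{\theta(\kappa t^{-l}/z^2)_h}.
\end{equation}

Next consider two of our sequences that differ only in that $y_l=w$ is
replaced by $qw$. With $W=\nu E\prod_{l'\ne l}K_{y_{l'}}$, the ratio of the
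two residues is
\[
\frac{W(w)}{W(qw)}\,\frac{\theta(w^2,qw^2)}{\theta(\bar w^2,q\bar w^2)}.
\]
No theta factor in this expression vanishes, since $|y_{l'}|\ge|w/t|$ for
$l'<l$, $|y_{l'}|\le|qtw|$ for $l'>l$, and $|z/\kappa|<|w|\le|z|$. The two
weights are $WW_0L_{\bar w}$ and $WW_0L_w$, where
\[
W_0(x)=\frac{\Gamma(twx^{\pm1},t\bar wx^{\pm1})}{\Gamma(wx^{\pm1},\bar wx^{\pm1})},
\qquad
\frac{W_0(x)}{W_0(qx)}\bigg|_{x=w}=\frac{\theta(w^2,t\bar w^2)}{\theta(tw^2,\bar w^2)}.
\]
So the ratio of residues is $\rho_{WW_0}(w)$, as in the exchange rule.
Therefore
\[
Y^\pm=c^\pm\prod_{1\le i\le h}(q^iz/t)^{2(N-k)}X^\pm,
\]
and likewise with hats. The result follows from \eqref{eq:Y}.
\end{proof}

Now let $\bu'=\bu Q^d$, where $d\in\Z^8$ has even sum $2\delta$, and let
$n'=n-b\delta$. Choose any weight $\nu'$ of the above kind for $\bu'$, and
mark the corresponding functions with primes. For an integer $s\ge0$ with
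$s\ge\max_r|d_r|-1$, put
\[
U(z)=\prod_r\prod_{0\le l<b}\theta(u_r\zeta t^l)_{a(s+d_r)},\qquad
V(z)=\prod_r\prod_{0\le l<b}\theta(u_rQ^{d_r-s}/\zeta t^l)_{a(s-d_r)} .
\]
The formula for $m$ shows that
\[
\frac{m'(Q^sz)}{m(z)}=\frac{U(z)}{V(z)}\,\eta(z),
\]
where $\eta$ is a monomial in $z$ and $T$ times a ratio of boundedly many
theta functions, and does not otherwise depend on $n$.

\begin{thm}\label{thm:fay}
The function
\[
F(z)=\eta(z)U(z)\,X^-(z)X'^+(Q^sz)-V(z)\,X^+(z)X'^-(Q^sz)
\]
is a meromorphic theta function of degree $2ab(4s-1)$, whose multiplier is a
monomial. There is a product $\Pi(z)$ of boundedly many factors
$\theta(z/z_i)$, with monomials $z_i$, such that $\Pi F$ is holomorphic for
every $n$.
\end{thm}

\begin{proof}
We first show that all terms of the integrand of $F$ have the same
quasiperiodicity in $z$. The ratio of the integrands of two adjacent terms of
$X^\pm$ is a product of elliptic factors $B^{\pm1}$ and
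\[
\rho_{\nu S_\zeta^{\pm1}}(w)\prod_j\frac{L_{\bar w}(x_j)}{L_w(x_j)}.
\]
Regard $\zeta$ and $w$ as independent here. The expression is elliptic in
$\zeta$, and its quasiperiodicity in $w$ depends neither on $\zeta$ nor on
the rectangles. For $\zeta=u_0$ (sign $+$) or $\zeta=u_0/Q$ (sign $-$) we are
in the balanced case of Proposition \ref{prop:ward}, so it is elliptic in
$w$. It is thus enough to consider the terms $I_0$.

In the notation of \eqref{eq:f} and \eqref{eq:c}, let $\mu(z)$ be the factor
by which
\begin{equation}\label{eq:ratio}
\frac{c^+\prod_{j\le n}f^+(x_j)}{c^-\prod_{j\le n+b}f^-(x_j)}
\end{equation}
is multiplied under $z\mapsto pz$. We need $\mu'(Q^sz)=\mu(z)$. Up to a
constant,
\[
\mu(z)=z^{-(4an+2ab+4b-4a)}\prod_{l=b-1}^{2b-2}
\Biggl(\frac{\theta_q(t^{1-l}/p^2z^2)}{\theta_q(t^{1-l}/z^2)}
\prod_r\frac{\theta_q(u_rzt^l)}{\theta_q(u_r/pzt^l)}\Biggr).
\]
Under $z\mapsto qz$, each of the $b$ brackets is multiplied by
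\[
p^4q^8/(u_0\cdots u_7)^2=q^4t^{4n-4}Q^2 .
\]
Since $t^b=q^a$, this gives $\mu(qz)=\mu(z)$. Passing from $\bu$ to $\bu'$
multiplies \eqref{eq:ratio} by $2a\delta$ factors (counted with sign) of the
form $\prod_{l=b-1}^{2b-2}\theta(u(zt^l)^{\pm1})$, each contributing
$(pz^2t^{3b-3})^{-b}$ to $\mu$. It also removes $b\delta$ factors $f^+/f^-$,
each contributing $(pz^2t^{3b-3})^{-2a}$. Hence $\mu'=\mu$, as required.

By Proposition \ref{prop:jump}, $F$ is unchanged when every $X$ is replaced
by $\hat X$. Comparing the formula with hats on $|z|=|p|^{-1/8}$ and the
original formula on $|z|=|p|^{7/8}$, we see that $F$ has the quasiperiodicity
of its integrand. From the second term, the multiplier involves $n$ only
through a power of $T$, and the degree is
\[
ab(8s-2\delta)+2an-2a(n'+b)=2ab(4s-1).
\]

It remains to bound the poles of $X^\pm$ between these two circles. The
coefficients in \eqref{eq:X} are ratios of boundedly many theta functions.
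The integrals are holomorphic until $|z|$ comes within a bounded factor of
$1$. In that band we apply (A), after writing each theta factor of the weight
in terms of Gamma functions. The number of parameters is bounded, and the
only products of two parameters that are not small have the form
$\gamma z^2$, with $\gamma$ in a fixed finite set. Each $(\gamma z^2;p,q,t)$
has boundedly many zeros in the band. Beyond the band we use Proposition
\ref{prop:jump}, in which $\hat X^\pm$ and $m$ have boundedly many poles.
Finally, $U$ and $V$ have boundedly many poles because $s\pm d_r\ge-1$.
\end{proof}

\section{Bilinear recurrences}

The degree of $F$ is about $8abs$, but $U$ and $V$ together have $16abs$
zeros. At most of them $F$ turns out to be a product of descendants, so that
interpolation gives relations between such products.

\begin{lem}\label{lem:bulk}
Suppose that $\nu$ has area $j$ and has no rectangle at $u_r$. Suppose that
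$\zeta$ or $\zeta^*:=pq^{1-a}/\zeta$ equals $u_r\gamma$, with
$\gamma\in q^\Z t^\Z$. Let $\ell=\log|\gamma|/\log|q|$. If $\pm\ell$ exceeds
a suitable bounded constant, then $X^+$ and $X^-$ are regular at $z$, and
\[
X^\pm(z)\in\cD_{j+O(|\ell|)}(\bu Q^{\pm e_r}).
\]
\end{lem}

\begin{proof}
For large $|\ell|$, the function $\rho_\nu$ is finite and nonzero on both
grids, which gives regularity.

We first show that $X^\pm$ is a multiple of a limit of
$H(\nu S_\zeta^{\pm1};\bw)$. Take $w_{il}=zq^it^l\epsilon^{i+2l}$ and let
$\epsilon\to1$. By \eqref{eq:Bbar}, $c_I$ has a simple zero for each step
leading out of $I$. It has a simple pole for each $(i,l)\in I$ such that
$(i+1,l-1)$ is a grid point outside $I$. Given such a pole, each of the two
paths through $(i+1,l)$ and $(i,l-1)$ contains a step leading out of $I$.
Assign to the pole the one on the path through $(i+1,l)$. This assignment is
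injective. Among the steps leading out of $I$, it misses any for which $i+l$
is minimal at the midpoint. Thus $c_I\to0$ unless $I$ is admissible, which
proves the claim.

Next fix a grid point $(i_0,l_0)$, and split \eqref{eq:X} into two sums
according to whether it lies in $I$. If it does not, then $I$ avoids the
corner $i\le i_0$, $l\ge l_0$. If it does, then $I$ contains the corner
$i\ge i_0$, $l\le l_0$. Absorb the factors $L$ of the corner into the weight.
The rest of the grid contains every path of steps between two of its points,
so the preceding argument applies to it. Each of the two sums is therefore a
multiple of a limit of some $H(\nu S_{\zeta_1}^{\pm1};\bw)$. Multiplying out
the corners gives the two values of $\zeta_1$:
\begin{align*}
\text{sign }+,\quad(i_0,l_0)&=(e-1,b-1),&0&<e<a:&\zeta_1&=\zeta q^e,\ \zeta q^e/Q;\\
\text{sign }-,\quad(i_0,l_0)&=(a-1,b-1-e),&0&<e<b:&\zeta_1&=\zeta t^{-e},\ \zeta t^{-e}Q.
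\end{align*}

Note that $S_\zeta=S_{\zeta^*}$. By choosing $e$, or by not splitting at all,
we can thus arrange that $S_{\zeta_1}=S_{u_rt^l}$ for the sign $+$, and
$S_{\zeta_1}=S_{u_rq^{-a-l}}$ for the sign $-$, with $0\le l=O(|\ell|)$. Now
\[
\nu_\bu S_{u_rt^l}=\nu_{\bu Q^{e_r}}R_{a,l}(Qu_r),\qquad
\nu_\bu/S_{u_rq^{-a-l}}=\nu_{\bu Q^{-e_r}}R_{l,b}(u_r/Q),
\]
so Proposition \ref{prop:ward} applies.
\end{proof}

We also need a point at which $X^\pm$ reduces to a single integral.

\begin{lem}\label{lem:end}
Fix a sign, let $(h,k)$ be as in \eqref{eq:hk}, and suppose that the
rectangle of $\nu$ at $u_r$ is $R_{h,k}(u_r)$. Let $z_0=tu_r/q^{h+1}$. Then
$X^+$ and $X^-$ are regular at $z_0$, and for the chosen sign
\[
X^\pm(z_0)=t^{2hk(N-k)}\la\nu_1\ra_{N-k},
\]
where $\nu_1$ is obtained from $\nu$ by deleting that rectangle and replacing
$u_r$ by $Q^{\pm1}u_r$. At $z_0$, the function $m$ has a simple pole if the
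sign is $+$, and is finite and nonzero if the sign is $-$.
\end{lem}

\begin{proof}
On $z_0q^\Z t^\Z$, the divisor of $\nu$ consists of poles at $z_0q^i/t$,
$i\ge1$, and zeros at $z_0t^{k-1}q^i$, $1\le i\le h$. So $\nu(qw)/\nu(w)$ can
have poles there only at $z_0/t$ and $z_0/\kappa$. Comparing absolute values,
these points lie in neither grid. The coefficient $c_I/c_{I_0}$ depends on
$\nu$ through $\prod_{w\notin I}\nu(qw)/\nu(w)$, and is therefore regular.

For the chosen sign, every admissible $I\ne I_0$ omits $w_{0,k-1}$, where
$\nu(qw)/\nu(w)$ vanishes. Only $I_0$ survives. Its weight is as claimed,
since $\prod L_{\bar w_{il}}=t^{2hk}/R_{h,k}(u_r)$, and $\zeta$ is $u_r$ for
the sign $+$ and $u_r/Q$ for the sign $-$.

Of the points $z_0t^l$ with $b-1\le l\le2b-2$, only $z_0t^{b-1}=z_0q^a/t$ is
on the list of poles. Only $z_0t^{2b-2}$ can be on the list of zeros, and it
is so exactly for the sign $-$. This gives the order of $m$.
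\end{proof}

\begin{thm}\label{thm:growth}
Let $t^b=q^a$ with $t\ne q$. The products
\[
\tilde\II(\tau_{av}\phi)\,\tilde\II(\tau_{-av}\phi),\qquad
v\in\Lambda_{E_8},\ |v|\le M,
\]
regarded as sequences in $n$, span a space of dimension $O(M^4)$ over $\K$.
\end{thm}

\begin{proof}
Since $Q$ is a power of both $q$ and $t$, the ratio
$\Gamma^+(Q^ix,Q^{-i}x)/\Gamma^+(x)^2$ is a finite product of theta
functions. We may therefore replace $\tilde\II$ by $\II$. Let $\cB_j(v)$ be
the span of the products of an element of $\cD_j(\bt Q^{-v})$ and an element
of $\cD_j(\bt Q^v)$. Its dimension is at most $(j+1)^2$.

Put $s=2\max_i|v_i|-1$. We claim that if $s$ exceeds a bounded constant, then
for all $j$,
\begin{equation}\label{eq:descent}
\cB_j(v)\subset\sum_{v'}\cB_{j+O(s)}(v'),
\end{equation}
where the sum is over $v'\in\Lambda_{E_8}$ with $|v'|^2\le|v|^2+1-s/4$.
Granting this, induction on $|v|^2$ shows that $\cB_0(v)$ lies in the sum of
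the spaces $\cB_{O(M^2)}(v')$ over a fixed finite set of $v'$. That sum has
dimension $O(M^4)$.

To prove \eqref{eq:descent}, replace $v$ by $-v$ if necessary, so that
$s=2v_r-1$ for some $r$. Put
\[
c=v-e_r,\qquad\bu=\bt Q^{-c},\qquad\bu'=\bt Q^c,\qquad d=2c .
\]
Then \eqref{eq:bal} holds after shifting $n$ by a constant, and $s=d_r+1$.
Choose $r'\ne r$ and $j_1,j_2\le j$, and apply Theorem \ref{thm:fay} to
\[
\nu=\nu_\bu R_{2a-1,b-1}(u_r)R_{1,j_1}(u_{r'}),\qquad
\nu'=\nu_{\bu'}R_{a-1,2b-1}(u'_r)R_{1,j_2}(u'_{r'}).
\]
Let $z_0=tu_r/Q^2$, so that $Q^sz_0=tu'_r/Q$. Lemma \ref{lem:end} applies to
both weights. It shows that the residue of $F/V$ at $z_0$ is a nonzero
element of $\K$ times
\begin{equation}\label{eq:target}
\la\nu_{\bt Q^{-v}}R_{1,j_1}(u_{r'})\ra\,\la\nu_{\bt Q^v}R_{1,j_2}(u'_{r'})\ra,
\end{equation}
each integral being taken in its balanced dimension. These products span
$\cB_j(v)$.

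Now let $i\ne r,r'$. The factors of $V$ involving $u_i$ have $ab(s-d_i)$
distinct zeros, given by
\[
\zeta t^l=u_iQ^{d_i-s}q^e,\qquad0\le l<b,\quad0\le e<a(s-d_i).
\]
At all but boundedly many of them, $|\zeta/u_i|$ is large, $|Q^s\zeta/u'_i|$
is small, and $\eta$ is finite. Only the first term of $F$ survives there,
and Lemma \ref{lem:bulk} gives $F(z)\in\cB_{j+O(s)}(c+e_i)$. Similarly, the
factors of $U$ involving $u_i$ have $ab(s+d_i)$ zeros
$\zeta=p/u_it^lq^e$. At all but boundedly many of them, $|\zeta^*/u_i|$ is
small and $|(Q^s\zeta)^*/u'_i|$ is large, so that
$F(z)\in\cB_{j+O(s)}(c-e_i)$.

We have $|v|^2-|c\pm e_i|^2=s\mp d_i-1$. Discard each family of zeros for
which $s\mp d_i<s/4$. For each of the six indices $i$, at least
$\frac74abs-O(1)$ points remain. In total we have at least
$\frac{21}2abs-O(1)$ points, distinct modulo $p$, at which $F$ lies in the
right-hand side of \eqref{eq:descent}.

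On the other hand, $\Pi F$ is a holomorphic theta function of degree
$D=8abs+O(1)$, with a monomial multiplier $C$. For large $s$ we have more
than $D$ points, so we can choose $z_1,\dots,z_D$ among them with
$\alpha:=z_1\cdots z_D/C\notin p^\Z$. Then
\[
(\Pi F)(z)=\sum_{1\le i\le D}(\Pi F)(z_i)\,\frac{\theta(\alpha z/z_i)}{\theta(\alpha)}
\prod_{i'\ne i}\frac{\theta(z/z_{i'})}{\theta(z_i/z_{i'})}.
\]
Dividing by $\Pi V$ and taking the residue at $z_0$ places \eqref{eq:target}
in the right-hand side of \eqref{eq:descent}.
\end{proof}

In particular, every sublattice of $\Lambda_{E_8}$ of rank at least $5$
supports a bilinear recurrence valid for all large $n$. The next section
removes the word ``large''.

\section{The action of $W(E_8)$}

From now on we write $t_r=p^{1/2}s_r$ for $4\le r\le7$, and let $p\to0$ with
$t_0,\dots,t_3,s_4,\dots,s_7$ fixed. Call a function \emph{tame} if it has a
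convergent Puiseux expansion in $p$ whose coefficients are rational functions
of (roots of) these parameters. The tame functions form a field containing
$\K$. We use the method of \cite{quad}, which checks identities between such
series on a Zariski dense set.

Expand the integrand and the factors $\Gamma^+$ in $p^{1/2}$ and apply (C).
For each $n\ge0$, we find that $\tilde\II(\phi)$ is a tame function times
\begin{equation}\label{eq:lead}
\frac{(tT;q,t)\,(Tt_0t_1t_2t_3/t;q,t)}{(T^2t_0t_1t_2t_3/t;q,t)}
\prod_{r<r'\le3}(Tt_rt_{r'};q,t)\prod_{4\le r<r'}(qt/s_rs_{r'};q,t).
\end{equation}

\begin{thm}\label{thm:E8}
Let $v_1,\dots,v_m\in\Lambda_{E_8}\otimes\Q$ satisfy
$v_i-v_j\in\Lambda_{E_8}$ and $q^{\la v_i+v_j,\beta\ra}\in t^\Z$ for all
$i,j$ and all $\beta\in\Lambda_{E_8}$. Let $c_i\in\K$ be holomorphic. Suppose
that
\[
\sum_ic_i(\phi)\,\tilde\II(\tau_{v_i}\phi)\,\tilde\II(\tau_{-v_i}\phi)=0
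\]
in all sufficiently large dimensions. Then for every $g\in W(E_8)$, and in
every dimension,
\[
\sum_ic_i(g^*\phi)\,\tilde\II(\tau_{gv_i}\phi)\,\tilde\II(\tau_{-gv_i}\phi)=0 .
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:sym}, the group $W(E_7)$ permutes the recurrences valid
in any given dimension. Together with the reflection $g$ that exchanges
$\omega$ and $e_6+e_7$, it generates $W(E_8)$. It suffices to prove the
conclusion for this $g$, since applying that twice also shows that the
original recurrence holds in every dimension.

Fix the dimension in the transformed recurrence, and omit the terms that
vanish because a dimension is negative. By Theorem \ref{thm:sym} and the
hypothesis, the transformed recurrence holds on the hypersurfaces
$s_6s_7=Ct^{-l}$, for a constant $C$ and all large integers $l$.

Up to a power of $p$, the argument $x$ of each factor in \eqref{eq:lead} is a
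constant times $\phi(\beta)$ for some $\beta\in\Lambda_{E_8}$. By the
conditions on the $v_i$, the contribution of this factor to the ratio of two
terms of the recurrence has the form
\[
\left(\frac{(y;q,t)\,(q^et^{e'}y;q,t)}{(q^ey;q,t)\,(t^{e'}y;q,t)}\right)^{\pm1},
\qquad e,e'\in\Z,
\]
with $y$ a constant times $x$. This is a rational function. So the left-hand
side of the recurrence is a common nonzero factor times a tame function. Each
coefficient of that function vanishes on a Zariski dense union of
hypersurfaces, and is therefore zero.
\end{proof}

The recurrences of Theorem \ref{thm:growth} satisfy these hypotheses after
clearing denominators. They thus hold in every dimension and are permuted by
$W(E_8)$. Taking $v\in\Lambda_{E_7}$ proves that (i) implies (ii) in Theorem
\ref{thm:main} when $t\ne q$. For $t=q$ this is \cite[Theorem 5.1]{recur},
applied to a triple orthogonal to $\omega$. That (ii) implies (iii) is clear.

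\begin{cor}\label{cor:conj}
Let $t=q^{1/2}$, and let $v_0,v_1,v_2,v_3$ be vectors with sum zero whose
pairwise differences are roots of $E_8$. If
$pq/(\tau_{v_0}\phi)(\omega)\in q^{\Z/2}$, then
\[
\sum_{0\le r\le3}
\frac{\tilde\II(\tau_{v_r}\phi)\,\tilde\II(\tau_{-v_r}\phi)}
     {\prod_{r'\ne r}\psi_p(\phi(v_r),\phi(v_{r'}))}=0,
\qquad\psi_p(x,y):=x^{-1}\theta(xy^{\pm1}).
\]
\end{cor}

\begin{proof}
These quadruples correspond to bases of root subsystems of type $A_3$, and
form a single $W(E_8)$-orbit. One of them consists of the vectors
$(\pm\frac12,\pm\frac12,\pm\frac12,0,\dots,0)$ with an even number of minus
signs, for which the recurrence is \cite[Theorem 5.5]{recur}. Since
$2(v_r+v_{r'})\in\Lambda_{E_8}$, Theorem \ref{thm:E8} applies.
\end{proof}

\begin{rem}
Among the new cases is $v_r=e_r-\frac14(e_0+e_1+e_2+e_3)$, in which all eight
integrals have the same dimension.
\end{rem}

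\section{Algebraic independence}

We will write the integral as a sum of $n+1$ functions, each of which is
multiplied by a tame function when the parameters are shifted. For
$0\le j\le n$, let $J_j(\bt)$ be the integral over
$x_1,\dots,x_{n-j},y_1,\dots,y_j$ of the product of three factors: the
density of $\II^{(n-j)}(\bt)$ in the $x_i$, the density of
$\II^{(j)}(p^{1/2}t_0,\dots,p^{1/2}t_3,s_4,\dots,s_7)$ in the $y_k$, and
\[
\prod_{i,k}\frac{\Gamma(p^{1/2}tx_i^{\pm1}y_k^{\pm1})}{\Gamma(p^{1/2}x_i^{\pm1}y_k^{\pm1})}.
\]
This is defined first for small unconstrained parameters, and continues
meromorphically by \cite[\S10]{xforms}. By (C), the ratio $J_j/f_j$ is tame
with leading term $1$, where
\[
f_j=Z_{n-j}(t_0,\dots,t_3)\,Z_j(s_4,\dots,s_7).
\]
Let $\Lambda_{A_7}=\Z^8\cap\omega^\perp$ and $\delta(v)=v_0+v_1+v_2+v_3$.

\begin{lem}\label{lem:split}
For balanced $\bt$,
\[
\II^{(n)}(pt_0,t_1,t_2,t_3,t_4/p,t_5,t_6,t_7)=\sum_{0\le j\le n}\gamma_j(\bt)J_j(\bt),
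\]
where the $\gamma_j$ are nonzero meromorphic functions. For
$v\in\Lambda_{A_7}$,
\[
\gamma_j(\bt q^v)/\gamma_j(\bt)=\chi_0(v)\,\chi(v)^j\,p^{-j\delta(v)/2}.
\]
Here $\chi_0(v)$ is a monomial, and $\chi(v)$ is a monomial in
$t_0,\dots,t_3,s_4,\dots,s_7$ that does not depend on $n$.
\end{lem}

\begin{proof}
Put $(u_0,\dots,u_4)=(t_0,\dots,t_3,t_4/p)$ and
$\alpha_j=1/t^{2n-j-1}u_0\cdots u_4$. Define a function of $n$ variables by
\[
g_j=\sum\ \prod_y\frac{\theta_q(\alpha_jy)\prod_{r\le4}\theta_q(u_ry)}{y^2\theta_q(y^2)}
\prod_{\{y,y'\}}\frac{\theta_q(tyy')}{\theta_q(yy')}
\prod_{y,x}\frac{\theta_q(tyx^{\pm1})}{\theta_q(yx^{\pm1})}\prod_x\theta_q(u_4x^{\pm1}).
\]
The sum is over all ways to choose $j$ of the variables and to invert some of
the chosen ones; the results are the $y$, and the other variables are the
$x$. The poles cancel by symmetry. Thus $g_j$ lies in the $(n+1)$-dimensional
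space of holomorphic $BC_n$-symmetric functions that are multiplied by
$1/qx_i^2$ under $x_i\mapsto qx_i$.

Setting one variable equal to $u_4$ kills $g_0$. For $j>0$ it sends $g_j$ to
the function $g_{j-1}$ of $n-1$ variables, with $tu_4$ in place of $u_4$,
times $u_4^{-2}\theta_q(\alpha_ju_4)\prod_{r\le3}\theta_q(u_ru_4)$. By
induction the $g_j$ form a basis for generic parameters, and also generically
on $u_0=u_4$. Write
\[
\prod_{1\le i\le n}\theta_q(u_0x_i^{\pm1})=\sum_j\beta_jg_j .
\]
At $u_0=u_4$ we have $\beta_0=1$, so $\beta_0\ne0$. The same specialization
of a variable and induction on $n$ then show that every $\beta_j\ne0$.

Integrate this identity against the density with parameters
$u_0,\dots,u_4,t_5,t_6,t_7$. The left side gives the left side of the lemma.
By analytic continuation in all parameters, including $q$, we may assume that
the $u_r$ and $s_5,s_6,s_7$ lie in the unit disc. All terms of $g_j$ have the
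same integral. In one of them substitute $y\mapsto p^{-1/2}/y$, and move the
contours back to the unit circle; no pole is met. The integrand becomes that
of $J_j$ times $(q\alpha_j^2)^j$ times the summand of (B), with parameters
$s_5,s_6,s_7,p^{1/2}/q\alpha_j$. Symmetrizing by (B) gives the expansion,
with
\[
\gamma_j=\beta_j\,(q\alpha_j^2)^j\prod_{0\le i<j}\theta_q(t^is_5s_6,t^is_5s_7,t^is_6s_7).
\]

Under $u_r\mapsto qu_r$, the function $g_j$ is multiplied by
$(\alpha_j/qu_r)^j$, and by a further $u_4^{2j-2n}$ if $r=4$. This determines
the effect on $\beta_j$. Using the balancing condition, we find that the
shift by $e_r-e_5$ multiplies $\gamma_j$ by a monomial independent of $j$,
times $(s_5t_r/qp^{1/2})^j$ for $r\le3$, or $(s_5/qs_r)^j$ for $r=4,6,7$.
These shifts generate $\Lambda_{A_7}$.
\end{proof}

The following completes the proof of Theorem \ref{thm:main}.

\begin{thm}\label{thm:indep}
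Suppose that $q$ and $t$ are multiplicatively independent, and let
$\cS\subset\Lambda_{E_7}$ be finite. For all sufficiently large $n$, the
functions $\II^{(n)}(\bt q^v)$, $v\in\cS$, are algebraically independent over
$\K$.
\end{thm}

\begin{proof}
Assume first that $\cS\subset\Lambda_{A_7}$. Put $Y_j=\gamma_jJ_j$, so that
$Y_j(\bt q^v)=a_j(v)Y_j(\bt)$ with $a_j(v)$ tame. The field $\K$ is preserved
by multiplying parameters by powers of $p$. By Lemma \ref{lem:split}, we must
therefore show that the linear forms $\sum_ja_j(v)Y_j$, $v\in\cS$, are
algebraically independent. It suffices to prove that $Y_0,\dots,Y_n$ are
algebraically independent over the tame functions, and that the matrix
$(a_j(v))$ has rank $|\cS|$.

Suppose the $Y_j$ satisfy a polynomial relation, and take one with the fewest
terms. Each shift of it is proportional to it. So the ratio of two terms is a
shift-invariant function $c\prod_jY_j^{m_j}$, with $c\ne0$ tame and the
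integers $m_j$ not all zero. Apply the shift by $v=e_4-e_0$ and take leading
coefficients in $p$. We find that
\[
\prod_j\bigl(f_j(\bt q^v)/f_j(\bt)\bigr)^{m_j}
\]
is a monomial times $c_0(\bt)/c_0(\bt q^v)$, with $c_0$ rational. Its orders
along the hypersurfaces $t^is_4s_5\in q^\Z$ must then add up to zero, for
each $i$. The powers of $t$ are distinct modulo $q^\Z$, so (C) gives
$\sum_{j>i}m_j=0$ for $0\le i<n$. In the same way, the hypersurfaces
$t^{n-1}t_0t_1\in q^\Z$ give $m_0=0$. All the $m_j$ vanish, a contradiction.

For the rank, write
\[
a_j(v)/a_0(v)=p^{-j\delta(v)/2}\bigl(\ell_j(v)+O(p^{1/2})\bigr).
\]
By (C), $\ell_j(v)$ is a rational function of the parameters and $T$ that
does not otherwise depend on $n$. Up to a nonzero factor that depends on $v$
only through $\delta(v)$,
\[
\frac{\ell_{j+1}(v)}{\ell_j(v)}=\chi(v)\,
\frac{\prod_{4\le r<r'}(t^js_rs_{r'};q)_{v_r+v_{r'}}}
     {\prod_{r<r'\le3}(Tt^{-j-1}t_rt_{r'};q)_{v_r+v_{r'}}}.
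\]
Regard $T$ as a variable, and the right side as a rational function of $t^j$.
Its zeros and poles in $\C^*$ lie in distinct classes modulo $t^\Z$. These
classes determine all the sums $v_r+v_{r'}$ that appear, and hence determine
$v$.

It follows that for a fixed value of $\delta(v)$, the sequences
$(\ell_j(v))_{j\ge j_0}$ are linearly independent, for any $j_0$. Indeed,
take a shortest relation with coefficients rational in $t^j$, and compare it
with its shift in $j$. This would make some $\ell_j(v)/\ell_j(v')$ with
$v\ne v'$ rational in $t^j$. The zeros and poles for $v$ and $v'$ would then
agree modulo $t^\Z$.

Group the columns $v\in\cS$ according to $\delta(v)$. For each group in turn,
in order of increasing $\delta$, choose rows $j$ giving a nonzero minor of
$(\ell_j(v))$, all larger than the rows already chosen. By the rearrangement
inequality, the leading coefficient in $p$ of the resulting
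$|\cS|\times|\cS|$ minor of $(a_j(v)/a_0(v))$ is the product of these minors,
up to sign. This is a nonzero rational function, so it remains nonzero on
$T=t^n$ for all large $n$. This proves the theorem for
$\cS\subset\Lambda_{A_7}$.

Finally, suppose that the theorem fails for some $\cS\subset\Lambda_{E_7}$.
Order $\Lambda_{E_7}$ by a generic linear form. For infinitely many $n$, some
shift in $\cS$ is algebraic over the earlier shifts in $\cS$. By translation,
every shift in the ball $|v|\le M$ whose distance from the boundary exceeds
the diameter of $\cS$ is algebraic over earlier shifts in the ball. For these
$n$, the shifts in the ball have transcendence degree at most $CM^6$, with
$C$ depending only on $\cS$. But the ball contains on the order of $M^7$
points of $\Lambda_{A_7}$. Fixing $M$ large and then taking $n$ large
contradicts the case already proved.
\end{proof}

\end{document}
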